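\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}{Definition}
\newenvironment{proof}{\noindent {\textbf{Proof }}}{$\Box$ \medskip}

\newcommand\B{\{0,1\}}
\newcommand\Bn{\{0,1\}^n}
\newcommand\BntB{\{0,1\}^n\rightarrow \{0,1\}}
\newcommand\mbF{\mathbb{F}}
\newcommand\dcc{\mathsf{CC}}
\newcommand\dt{\mathsf{DT}}
\newcommand\alt{\mathsf{alt}}
\newcommand\rank{\mathsf{rank}}
\newcommand\ind{\mathsf{IND}}
\newcommand\fcand{f\circ \wedge}
\newcommand\fcxor{f\circ \oplus}

\begin{document}
\title{\bf Nearly optimal log-rank bounds over every field for functions with small alternating numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Zhang bounded the communication complexity of $f(x\wedge y)$ by $O(\log^{a+1} r)$, where $r$ is the real rank and $a$ is the alternating number of $f$. We improve this exponentially in $a$, to $O(a\log^2 r)$. The new bound holds for the rank over any field, for any fixed two-party gadget in place of $\wedge$, and for the meet operation of any finite lattice. Up to lower-order logarithmic factors, it is optimal over every field when $a=2$, and optimal in both parameters in every fixed positive characteristic.
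\end{abstract}

\section{Introduction}
How much does the rank of a matrix say about the cost of computing its entries? For a Boolean function $F(x,y)$, let $\dcc(F)$ be its deterministic communication complexity and let $M_F=[F(x,y)]_{x,y}$. The Log-rank Conjecture of Lov\'asz and Saks \cite{LS88} predicts that $\dcc(F)$ is polylogarithmic in the real rank $r$ of $M_F$. In general we know an upper bound of $O(\sqrt r)$ \cite{ST23}, and examples that need $\Omega(\log^2 r)$ bits \cite{GPW15,Pab26}.

The main test cases are composed functions. Given $f:\BntB$ and a two-party Boolean function $g$, called the \emph{gadget}, put
\[(f\circ g)(x,y)=f\big(g(x_1,y_1),\ldots,g(x_n,y_n)\big).\]
For monotone $f$, both the AND function $\fcand$ and the XOR function $\fcxor$ have protocols of cost $O(\log^2 r)$ \cite{LS93,MO10}. Lin and Zhang \cite{LZ16} studied how these bounds change with the \emph{alternating number} $\alt(f)$, the largest number of times that $f$ changes value along a chain. For XOR functions they obtained $O(\alt(f)\log^2 r)$. For AND functions they obtained $O(\log^{\alt(f)+1} r)$, which is polylogarithmic only when $\alt(f)$ is bounded.

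\medskip
In this paper we determine the trade-off between communication, rank and alternation. It turns out that little about rank is needed. Let $\Delta_1(F)$ be the largest order of a triangular submatrix of $M_F$ with ones on the diagonal, where rows and columns may be reordered. Let $\Delta_0(F)=\Delta_1(1-F)$ and $\Delta(F)=\Delta_0(F)+\Delta_1(F)$. Our first theorem takes the alternating number out of the exponent.

\begin{Thm}\label{thm:and}
Every $f:\BntB$ satisfies
\[\dcc(\fcand)=O\big(\alt(f)\cdot\log^2\Delta(\fcand)\big).\]
The same bound holds for Boolean functions on any finite lattice, with $\wedge$ the meet operation.
\end{Thm}

The second theorem covers all other gadgets.

\begin{Thm}\label{thm:gadget}
Every $f:\BntB$ and every gadget $g$ satisfy
\[\dcc(f\circ g)=O\big(\dcc(g)\cdot\alt(f)\cdot\log^2\Delta(f\circ g)\big).\]
\end{Thm}

The constants in both theorems are absolute. A triangular matrix with ones on the diagonal is nonsingular over every field $\mbF$, so $\Delta(F)\le 2\,\rank_{\mbF}(M_F)+1$. This gives the log-rank bound.

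\begin{Cor}\label{cor:rank}
For every fixed gadget $g$, every field $\mbF$ and every $f:\BntB$,
\[\dcc(f\circ g)=O\big(\alt(f)\cdot\log^2(1+\rank_{\mbF}(M_{f\circ g}))\big).\]
\end{Cor}

Thus the Log-rank Conjecture holds for composed functions with a fixed gadget whenever the alternating number is polylogarithmic in the rank. It even holds for them over $\mbF_2$, where Inner Product refutes the unrestricted statement. Our last theorem shows that neither exponent in the corollary can be lowered.

\begin{Thm}\label{thm:lower}
Fix a prime $p$. For every integer $t\ge1$ and every power of two $k\ge 2$, there is a Boolean function $f$ with $\alt(f)\le 2t$ such that, for both $g\in\{\wedge,\oplus\}$ and every field $\mbF$ of characteristic $p$,
\[\log\rank_{\mbF}(M_{f\circ g})=O\big(k\log^2(tk)\big)\qquad\text{and}\qquad \dcc(f\circ g)=\Omega(tk^2).\]
When $t=1$, the bound on the rank holds over every field.
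\end{Thm}

These results fall short of the Log-rank Conjecture itself. We do not prove it for AND or XOR functions of large alternating number, and we do not claim that the linear dependence on $\alt(f)$ is necessary over the reals. Theorem \ref{thm:lower} shows that any polynomial saving in that dependence has to use the characteristic of the field.

\paragraph{Related work}
Knop, Lovett, McGuire and Yuan \cite{KLMY21} proved $\dcc(\fcand)=O(\log^5 r\cdot\log n)$ for every $f$, where $r$ is the real rank. Over the reals, Theorem \ref{thm:and} improves on this when $\alt(f)=o(\log^3 r\cdot\log n)$, and it has no dependence on $n$. For XOR functions and real rank, Corollary \ref{cor:rank} is the bound of \cite{LZ16}. What is new for that gadget is the passage to $\Delta$, and hence to all fields. Dinesh and Sarma \cite{DS17} further studied alternation and Fourier sparsity. The other subject of \cite{LZ16}, the Sensitivity Conjecture, has since been proved by Huang \cite{Hua19}.

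Our proofs draw on several known ideas. The recursion from large monochromatic rectangles to protocols is due to Nisan and Wigderson \cite{NW95}; we run it with $\Delta$ in place of rank. That a short decision list of rectangles yields a large monochromatic rectangle is known from \cite{IW10,PSS14}, and Gavinsky and Lovett \cite{GL14} used rectangles obtained from stronger models of communication to get deterministic protocols for low-rank matrices. The step we add is to turn iterated min terms into such a list. In \cite{LZ16}, min terms are used in a recursion on covering numbers, which multiplies the cost by $\log r$ at each alternation. Theorem \ref{thm:gadget} follows the plan of querying small certificates \cite{TWXZ13,LZ16}. Theorem \ref{thm:lower} starts from a variant of the pointer function of G\"o\"os, Pitassi and Watson \cite{GPW15}.

\section{Preliminaries}
\paragraph{Boolean functions}
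Logarithms are in base 2, and $[n]=\{1,\ldots,n\}$. The cube $\Bn$ is a lattice under the coordinate-wise order $\preceq$, with bit-wise AND as its meet. In a general finite lattice we write $\hat 0$ for the least element.

\begin{Def}
Let $f$ be a Boolean function on a finite lattice. Its \emph{alternating number} $\alt(f)$ is the largest $a$ for which there is a chain $z_0\prec\cdots\prec z_a$ with $f(z_{i-1})\ne f(z_i)$ for all $i\in[a]$. A \emph{min term above} a point $u$ is a minimal element of $\{z\succeq u: f(z)\ne f(u)\}$.
\end{Def}

For $f:\BntB$, a set $I\subseteq[n]$ and $\beta\in\B^I$, the \emph{subfunction} $f|_\beta$ is obtained by fixing the variables in $I$ to $\beta$. Clearly $\alt(f|_\beta)\le\alt(f)$. We write $\dt(f)$ for the decision tree complexity of $f$.

\paragraph{Communication complexity}
All two-party functions $F:X\times Y\to\B$ have finite domains, and the leaf reached by a protocol determines its output. Simulating each query by a protocol for the gadget gives
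\begin{equation}\label{eq:sim}
\dcc(f\circ g)\le \dcc(g)\cdot\dt(f).
\end{equation}
We use two results without proof. The first is the balancing of protocol trees.

\begin{Fact}[\cite{KN97}]\label{fact:balance}
If $F$ has a deterministic protocol with $\ell\ge2$ leaves, then $\dcc(F)=O(\log\ell)$.
\end{Fact}

The second concerns the index gadget $\ind_m:[m]\times\B^m\to\B$, given by $\ind_m(x,y)=y_x$.

\begin{Thm}[\cite{RM99,GPW15}]\label{thm:lifting}
For every $H:\B^N\to\B$ and $m=N^{20}$, we have $\dcc(H\circ\ind_m)=\Omega(\dt(H)\cdot\log N)$.
\end{Thm}

It is convenient to describe triangular submatrices by their diagonals.

\begin{Def}
For $c\in\B$, a \emph{$c$-ladder} of $F$ is a sequence $(x_1,y_1),\ldots,(x_m,y_m)$ with $F(x_i,y_i)=c$ for all $i$, and $F(x_i,y_j)=1-c$ for all $i>j$.
\end{Def}

So $\Delta_c(F)$ is the largest length of a $c$-ladder. It does not increase on passing to a submatrix, and it is invariant under transposition (reverse the ladder). The function $F$ is non-constant if and only if $\Delta_0(F)\Delta_1(F)\ge1$. Since $\Delta_0(F)\Delta_1(F)\le\Delta(F)^2/4$, we have the following.

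\begin{Fact}\label{fact:halving}
Start from $F$ and repeatedly pass from a non-constant matrix to a submatrix. At most $2\log\Delta(F)$ of the steps can reduce the product $\Delta_0\Delta_1$ to half of its value or less.
\end{Fact}

The next two facts are familiar for rank.

\begin{Fact}\label{fact:rows}
$M_F$ has at most $2^{\Delta(F)}$ distinct rows and at most $2^{\Delta(F)}$ distinct columns.
\end{Fact}
\begin{proof}
Let $S_0$ be a set of distinct rows. As long as $|S_{i-1}|\ge2$, choose a column $y_i$ that is not constant on $S_{i-1}$, and let $b_i$ be a majority value of this column on $S_{i-1}$. Put $S_i=\{x\in S_{i-1}:F(x,y_i)=b_i\}$ and pick $x_i\in S_{i-1}\setminus S_i$. The process lasts at least $\log|S_0|$ steps. For each $b$, the pairs $(x_i,y_i)$ with $b_i=b$ form a $(1-b)$-ladder. Hence $\log|S_0|\le\Delta(F)$. For columns, transpose.
\end{proof}

\begin{Fact}\label{fact:split}
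If $F$ equals $b$ on the rectangle $A\times B$, then
\[\Delta_{1-b}(F|_{X\times B})+\Delta_{1-b}(F|_{A\times Y})\le\Delta_{1-b}(F).\]
\end{Fact}
\begin{proof}
Write down a $(1-b)$-ladder in $X\times B$, followed by one in $A\times Y$. A row of the second and a column of the first meet inside $A\times B$, where $F$ equals $b$. So the whole sequence is a $(1-b)$-ladder.
\end{proof}

\section{The log-rank bounds}
In this section we prove Theorems \ref{thm:and} and \ref{thm:gadget}. Both are trivial when the composed function is constant, so we assume that it is not. Then $\Delta\ge2$ and $\alt(f)\ge1$.

A \emph{rectangle list} of length $L$ for $F:X\times Y\to\B$ is a sequence of rectangles $A_1\times B_1,\ldots,A_L\times B_L$, each labeled by a bit, such that the last one is $X\times Y$ and $F(x,y)$ is always the label of the first rectangle containing $(x,y)$. We begin by constructing a short list from min terms.

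\begin{Lem}\label{lem:list}
Let $f$ be a non-constant Boolean function on a finite lattice, and let $\Delta=\Delta(\fcand)$. Then $\fcand$ has a rectangle list of length at most $\Delta^{\alt(f)+1}$.
\end{Lem}
\begin{proof}
We first show that there are at most $\Delta$ min terms above any point $u$. Two distinct ones, $z$ and $z'$, are incomparable, so $u\preceq z\wedge z'\prec z$. By the minimality of $z$,
\[f(z\wedge z')=f(u)\ne f(z\wedge z).\]
Thus the pairs $(z,z)$, with $z$ ranging over the min terms above $u$, form a ladder of $\fcand$.

Now put $T_0=\{\hat0\}$, and let $T_{j+1}$ consist of all min terms above points of $T_j$. Then $|T_j|\le\Delta^j$. Every point of $T_j$ is the top of a chain with $j$ changes of value, so $T_j$ is empty for $j>a:=\alt(f)$. To a point $u$ associate the rectangle
\[R_u=\{x:x\succeq u\}\times\{y:y\succeq u\},\]
with label $f(u)$. Note that $(x,y)\in R_u$ exactly when $u\preceq x\wedge y$. List the rectangles of the points of $T_a$, then those of $T_{a-1}$, and so on down to $T_0$. The last rectangle is the whole matrix, and the length is at most $1+\Delta+\cdots+\Delta^a\le\Delta^{a+1}$.

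Suppose that the first entry containing $(x,y)$ comes from $u\in T_j$. If $f(x\wedge y)\ne f(u)$, then some min term $z$ above $u$ satisfies $z\preceq x\wedge y$. But $z\in T_{j+1}$, so $R_z$ is an earlier entry containing $(x,y)$, a contradiction. Hence $f(x\wedge y)=f(u)$, as required.
\end{proof}

The next lemma turns a list into a protocol. It combines the arguments of \cite{IW10,PSS14} and \cite{NW95}, with Facts \ref{fact:rows} and \ref{fact:split} replacing linear algebra.

\begin{Lem}\label{lem:protocol}
If a non-constant $F$ has a rectangle list of length $L$, and $\Delta=\Delta(F)$, then
\[\dcc(F)=O\big(\log\Delta\cdot\log(L\Delta)\big).\]
\end{Lem}
\begin{proof}
\textbf{Step 1, large rectangles.} We claim that every nonempty submatrix $X'\times Y'$ contains a monochromatic rectangle $A\times B$ with $|A|\ge|X'|/L$ and $|B|\ge|Y'|/L$.

Go through the list in order, keeping a set of surviving rows and a set of surviving columns, initially $X'$ and $Y'$. We maintain that the surviving submatrix is disjoint from all rectangles already passed. At entry $i$, let $A$ be the surviving rows in $A_i$, and let $B$ be the surviving columns in $B_i$. By the invariant, $F$ equals the $i$-th label on $A\times B$. If $A$ and $B$ both have the required size, we stop. Otherwise we delete one of them that is too small, which preserves the invariant. If we reach entry $L$, then at most an $(L-1)/L$ fraction of each side has been deleted. Since that entry is the whole matrix, we stop there. This proves the claim.

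\medskip
\textbf{Step 2, the protocol.} Delete repeated rows and columns. By Fact \ref{fact:rows}, the matrix now has at most $2^{2\Delta}$ entries. The players keep a submatrix $X'\times Y'$ containing their input, and halt when it is monochromatic. Otherwise they take a rectangle $A\times B$ from Step 1, of color $b$ say. By Fact \ref{fact:split}, the value of $\Delta_{1-b}$ on one of $A\times Y'$ and $X'\times B$ is at most half of its value on $X'\times Y'$. In the first case Alice says whether $x\in A$, and otherwise Bob says whether $y\in B$. The players restrict the submatrix according to the answer.

\medskip
\textbf{Step 3, counting leaves.} A ``yes'' at least halves $\Delta_0\Delta_1$, so by Fact \ref{fact:halving} it occurs at most $2\log\Delta$ times in any run. A ``no'' multiplies the number of entries by at most $1-1/L$, so it occurs at most $2L\Delta$ times. Every run therefore has length at most $4L\Delta$. A leaf is determined by the positions of the ``yes'' answers on its path, so there are at most $(4L\Delta+1)^{2\log\Delta}$ leaves. Fact \ref{fact:balance} finishes the proof.
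\end{proof}

Theorem \ref{thm:and} follows by taking $L\le\Delta^{\alt(f)+1}$ in Lemma \ref{lem:protocol}.

\medskip
We turn to general gadgets. Call $g$ \emph{rectangular} if $g^{-1}(0)$ or $g^{-1}(1)$ is a rectangle, possibly empty. Rectangular gadgets will reduce to $\wedge$. For all the others, a certificate of $f$ lets us double ladders.

\begin{Lem}\label{lem:double}
Let $g$ be a gadget that is not rectangular. Suppose that $\gamma\in\B^I$ and that $f|_\gamma$ is the constant $b$. Then for every $\beta\in\B^I$,
\[\Delta_{1-b}(f\circ g)\ge2\,\Delta_{1-b}(f|_\beta\circ g).\]
\end{Lem}
\begin{proof}
For each $i\in I$ choose inputs $u_i,u'_i$ for Alice and $v_i,v'_i$ for Bob with
\[g(u_i,v_i)=g(u'_i,v'_i)=\beta_i\qquad\text{and}\qquad g(u'_i,v_i)=\gamma_i.\]
If $\beta_i=\gamma_i$, take $(u_i,v_i)=(u'_i,v'_i)$ to be any point of $g^{-1}(\beta_i)$. If $\beta_i\ne\gamma_i$, such inputs exist because $g^{-1}(\beta_i)$ is not a rectangle. Let $u,u',v,v'$ be the resulting tuples.

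Given a $(1-b)$-ladder $(x_j,y_j)_j$ of $f|_\beta\circ g$, write down the sequence $((u,x_j),(v,y_j))_j$, followed by $((u',x_j),(v',y_j))_j$. Each half is a $(1-b)$-ladder of $f\circ g$. A row of the second half and a column of the first produce the pattern $\gamma$ on $I$, and hence the value $b$. So the whole sequence is a $(1-b)$-ladder.
\end{proof}

\begin{Thm}\label{thm:dt}
If $g$ is not rectangular, then $\dt(f)\le2\,\alt(f)\cdot\log^2\Delta(f\circ g)$.
\end{Thm}
\begin{proof}
Write $a=\alt(f)$ and $\Delta=\Delta(f\circ g)$. Since $g$ takes both values, $M_{f'\circ g}$ is a submatrix of $M_{f\circ g}$ for every subfunction $f'$ of $f$.

Suppose that a subfunction on $\ell$ variables takes the value $c$ at exactly one point. Fixing one variable against that point gives the constant $1-c$. Fixing it in agreement with that point gives a function of the same kind on $\ell-1$ variables. So $\ell$ applications of Lemma \ref{lem:double} yield a $c$-ladder of length $2^\ell$, and therefore $\ell\le\log\Delta$.

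Next we show, as in \cite{LZ16}, that every subfunction $f'$ can be made constant by fixing at most $a\log\Delta$ variables. Start at the all-0 input, and move to a min term of $f'$ above the current point for as long as one exists. There are at most $a$ moves. In a move from $u$ to $z$, the point $z$ is the only one with value $f'(z)$ in the subcube $\{w:u\preceq w\preceq z\}$. By the previous paragraph, the move adds at most $\log\Delta$ ones. The final point thus has at most $a\log\Delta$ ones, and fixing those variables to 1 makes $f'$ constant.

The decision tree works in rounds. While the current subfunction $f'$ is not constant, it queries such a set of at most $a\log\Delta$ variables. By Lemma \ref{lem:double}, the product $\Delta_0(f'\circ g)\Delta_1(f'\circ g)$ is at least halved, whatever the answers are. By Fact \ref{fact:halving} there are at most $2\log\Delta$ rounds.
\end{proof}

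\begin{proof}(of Theorem \ref{thm:gadget})
If $g$ is not rectangular, combine Theorem \ref{thm:dt} with Eq.\eqref{eq:sim}. Suppose that $g$ is rectangular. Negating $g$ and all the inputs of $f$ changes neither $f\circ g$ nor $\alt(f)$, so we may assume that $g^{-1}(1)=A\times B$. If $g$ depends on the input of at most one player, then $\dcc(f\circ g)\le1$. Otherwise $A$ and $B$ are nonempty proper subsets of the two domains, and $g(u,v)=[u\in A]\wedge[v\in B]$. Then $M_{f\circ g}$ is $M_{\fcand}$ with rows and columns repeated, and Theorem \ref{thm:and} applies.
\end{proof}

Extending Corollary \ref{cor:rank} to functions $F(x,y)$ that merely have small alternating number in their $2n$ input bits would settle the whole Log-rank Conjecture. Indeed, take any Boolean matrix $M$. After repeating rows and columns, index both by the strings of weight $n/2$, for a large even $n$. Let $F$ agree with $M$ on these pairs, let it be $0$ if $x$ or $y$ has weight below $n/2$, and let it be $1$ elsewhere. Then $F$ is monotone, and its rank exceeds that of $M$ by at most 2.

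\section{Optimality}
In this section we prove Theorem \ref{thm:lower}. We build a hard function from mutually exclusive conjunctions, and then encode its inputs so that different conjunctions are satisfied only at incomparable points.

\medskip
\begin{proof}(of Theorem \ref{thm:lower})
\textbf{Step 1, a pointer function.} The input of $h$ is a $k\times k$ array of cells. Each cell holds a two-bit \emph{value}, three of whose settings are named $0$, $1$ and $*$, and a \emph{tag} in $[k]^k$, written with $k\log k$ bits. For $i,j\in[k]$ and $\tau\in[k]^k$, consider the conjunction of the following conditions:
\begin{itemize}
\item cell $(i,j)$ has value $*$ and tag $\tau$;
\item all other cells of row $i$ have value $1$;
\item for every $i'\ne i$, cell $(i',\tau_{i'})$ has value $0$.
\end{itemize}
Let $h$ be the OR of these $k^{k+2}$ conjunctions. Each of them fixes at most $w=4k+k\log k$ bits. Any two of them \emph{conflict}, meaning that they fix some bit to opposite values. If their rows differ, one asks for a $0$ in a row where the other allows only $1$ and $*$. If their rows agree, they differ in the position of $*$ or in its tag.

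Take $t$ disjoint arrays, and let $H=1$ if the number of arrays accepted by $h$ is nonzero modulo $p$. This is a function of $N=tk^2(2+k\log k)$ bits.

We claim that $\dt(H)\ge tk^2$. An adversary reveals an entire cell when one of its bits is first queried. It gives the cell an arbitrary tag and the value $1$, unless it is the last hidden cell of its row, in which case the value is $0$. Suppose that some cell is still hidden. Filling in the hidden cells one at a time by the same rule puts a $0$ in every row, so $H=0$. Now change the last cell filled to have value $*$, with a tag pointing to the zeros in the other rows of its array. Then exactly one array is accepted, so $H=1$. The algorithm must therefore touch all $tk^2$ cells.

\medskip
\textbf{Step 2, lifting.} Let $m=N^{20}$ and $G=H\circ\ind_m$. By Theorem \ref{thm:lifting}, $\dcc(G)=\Omega(tk^2)$. Write each of Alice's indices in binary. A \emph{lift} of a conjunction from Step 1 chooses an index for every bit that the conjunction fixes. It requires Alice to hold those indices, and Bob to hold the right bits at the indexed positions. A lift fixes at most
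\[W=w\,(\lceil\log m\rceil+1)=O\big(k\log^2(tk)\big)\]
input bits of $G$, and each array has at most $k^{k+2}m^w=2^{O(W)}$ lifts.

Two distinct lifts for the same array conflict. If they choose different indices for some bit, they conflict on Alice's side. Otherwise they come from different conjunctions, and the conflict between those becomes a conflict on Bob's side. An array is accepted by $h$ exactly when one of its lifts is satisfied.

\medskip
\textbf{Step 3, the encoding.} For each input bit $e$ of $G$, introduce two variables $z_{e,0}$ and $z_{e,1}$. To a lift $T$, viewed as a set of conditions ``$e=\beta$'', associate the polynomial
\[P_T(z)=\prod_{(e=\beta)\in T}z_{e,\beta}\,(1-z_{e,1-\beta}).\]
It is the indicator of a subcube, has degree at most $2W$, and has at most $2^W$ monomials. For $s\in[t]$, let $f_s$ be the sum of $P_T$ over the lifts for array $s$.

Suppose that $P_T(z)=P_{T'}(z')=1$ for distinct lifts $T,T'$ for the same array. At a bit $e$ where they conflict, one of $z,z'$ holds the pair $(1,0)$ and the other holds $(0,1)$. So $z$ and $z'$ are incomparable, and in particular distinct. It follows that $f_s$ is Boolean, and that a chain meets at most one of its subcubes. A chain meets a subcube in a set of consecutive points, so $\alt(f_s)\le2$.

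Define $f(z)=1$ if $\sum_s f_s(z)\not\equiv0\pmod p$, and $f(z)=0$ otherwise. This function changes value only when some $f_s$ does, so $\alt(f)\le2t$.

\medskip
\textbf{Step 4, communication and rank.} We reduce $G$ to $f\circ g$. A player who holds the bit $e=\beta$ writes $1$ at position $(e,\beta)$ and $0$ at position $(e,1-\beta)$. The other player writes the neutral element of $g$ at both positions, namely $1$ for $\wedge$ and $0$ for $\oplus$. On the resulting inputs $f\circ g$ equals $G$. Hence $\dcc(f\circ g)=\Omega(tk^2)$.

In characteristic $p$, Fermat's little theorem gives $f=(\sum_s f_s)^{p-1}$ on the cube. After multilinearization, this polynomial has degree at most $2W(p-1)$ and at most $(t\cdot2^{O(W)})^{p-1}$ monomials. A monomial of degree $d$, composed with $g$, gives a tensor product of $d$ matrices of size $2\times2$ and an all-ones matrix, so its rank is at most $2^d$. Since $p$ is fixed,
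\[\log\rank_{\mbF}(M_{f\circ g})=O(W+\log t)=O\big(k\log^2(tk)\big).\]
Finally, when $t=1$ we have $f=f_1$ over the integers, and the same count applies over every field.
\end{proof}

\end{document}
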